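\documentclass[pre,twocolumn,amsmath,amssymb,nofootinbib,floatfix]{revtex4}

\usepackage{bm}
\usepackage[breaklinks]{hyperref}

\begin{document}

\title{Quenched disorder destabilizes both Ising-like transition lines
  of the three-dimensional lattice ${\mathbb Z}_2$ gauge Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We derive exact finite-size inequalities for the energy cumulants of
  the three-dimensional lattice ${\mathbb Z}_2$ gauge Higgs model with
  uncorrelated quenched disorder. A recent study concluded that its
  Ising$^\times$ line is stable against random plaquette signs, and
  its topological line against site dilution, so that both keep the
  Ising exponent $\nu=\nu_{\cal I}\approx 0.63$. We prove that neither
  conclusion can hold asymptotically, at any finite positive couplings
  and however weak the disorder. For random plaquettes, which
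  frustrate the system, we bound the third cumulant in terms of the
  sample-to-sample fluctuations of the specific heat. This gives
  $\nu\ge 2/3$ whenever the relative size of these fluctuations is
  bounded and the energy correlations are square summable, two
  conditions that an Ising$^\times$ transition would satisfy. For site
  dilution we show that, in a volume $V$, the averaged specific heat
  changes at most by a constant factor over coupling intervals of
  width $(V\ln V)^{-1/2}$. This gives $\nu\ge 2/3$ with no assumption
  besides the finite-size scaling that defines $\nu$. The Ising
  scaling observed in simulations is therefore a transient, which we
  estimate heuristically to extend far beyond the accessible sizes.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Frozen impurities can change the universality class of a continuous
transition. According to the Harris criterion~\cite{Harris-74}, this
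happens when they couple to the critical energy density and the pure
system has a positive specific-heat exponent $\alpha=2-d\nu$. The
standard example is the three-dimensional (3D) Ising model, whose
exponent $\nu_{\cal I}=0.62997097(12)$~\cite{Chang-25} is replaced by
that of the randomly-dilute Ising (RDI) class, $\nu_{\rm
  rdi}=0.683(2)$~\cite{HPPV-07-rdi,HPPV-07}. Among gauge systems, the
best studied case is the 3D ${\mathbb Z}_2$ gauge model with random
plaquette signs~\cite{DKLP-02,WHP-03}, for which simulations give
$\nu_{\rm rp}=0.82(2)$~\cite{BV-26a}.

The criterion is harder to apply when matter fields are present. The
3D ${\mathbb Z}_2$ gauge Higgs model~\cite{Wegner-71,BDI-75,FS-79} has
two energy terms and two Ising-like transition
lines~\cite{TKPS-10,SSN-21,BPV-22,BPV-25}, and an impurity may enter
only one of the terms. Bonati and Vicari~\cite{BV-26b} concluded that
each type of disorder affects only one line. In their scenario, random
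plaquettes change the topological transitions but preserve the
Ising$^\times$ ones, while site dilution does the opposite. The first
stability statement is supported by a finite-size scaling (FSS)
analysis of the energy cumulants, which gives $\nu=0.63(1)$. The
second is inferred from the limit in which the matter field decouples.

Rigorous forms of the Harris criterion go back to Chayes, Chayes,
Fisher and Spencer~\cite{CCFS-86}. They proved $\nu\ge 2/d$ for a FSS
length when the transition is crossed by varying a parameter of the
disorder distribution. Further bounds are known for ferromagnetic spin
models~\cite{CCFS-89,vD-91}. These results do not settle the two cases
above, where the transition is crossed by varying the coupling of the
term that carries {\em no} disorder. Whether the impurities reach the
critical modes is then the very point at issue. Moreover, there is no
local gauge-invariant order parameter, and random plaquette signs
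destroy the ferromagnetic correlation inequalities.

In this paper we prove that both stability statements fail
asymptotically. We use the same models, boundary conditions and
cumulants $B_k$ as Ref.~\cite{BV-26b}, and obtain the following
results for all finite positive couplings and all impurity
concentrations strictly between zero and one.

(i) For random plaquettes, $B_3$ is bounded in terms of two-point
energy correlations, see Eq.~(\ref{main1}). If these decay as in the
Ising class, then $B_3$ grows at most as $L^{1.675}$ with the size
$L$, whereas the Ising class requires $L^{1.762}$. Hence no point of
the phase diagram is an Ising$^\times$ critical point. A second
argument, which assumes nothing about correlations, shows that
$\nu<2/3$ would force the critical coupling to be independent of the
concentration, contrary to the data of Ref.~\cite{BV-26b}.

(ii) For site dilution, a peak of $B_2$ cannot be narrower than a
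constant times $(L^3\ln L)^{-1/2}$, see Eq.~(\ref{main2}). This
excludes FSS with $\nu<2/3$, in particular along the topological line.

We proceed as follows. Sec.~\ref{pure} deals with the pure model, and
shows that its two energy terms are equally singular. The disordered
models are defined in Sec.~\ref{withdis}. In Sec.~\ref{fss} we state
the FSS of the cumulants and bound their dependence on the
concentration. Results (i) and (ii) are proved in Secs.~\ref{rplaq}
and \ref{rsite}, respectively. Sec.~\ref{conclu} contains our
conclusions and some open questions.

\section{The ${\mathbb Z}_2$ gauge Higgs model without disorder}
\label{pure}

We work on a periodic cubic lattice of size $L\ge 3$ and volume
$V=L^3$, with sites ${\bm x}$, links $\ell$ and plaquettes $p$. We use
the unitary gauge, in which all site spins equal one. This changes the
partition function $Z=\sum_\sigma e^{-\beta H}$ only by a constant
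factor, also in the presence of disorder. The Hamiltonian is
\begin{equation}
  H=-J\sum_\ell\sigma_\ell-K\sum_p\Pi_p,\qquad
  \Pi_p=\prod_{\ell\in p}\sigma_\ell,
  \label{Hpure}
\end{equation}
with $\sigma_\ell=\pm1$ and $0<J,K<\infty$. We set $\beta=1$ after
taking derivatives, and write $\langle O;O'\rangle=\langle
OO'\rangle-\langle O\rangle\langle O'\rangle$. The symbols $A$, $A_i$
and $\epsilon$ denote positive constants independent of $L$. They can
be chosen uniformly when the couplings vary in a compact subset of
$(0,\infty)$ and the concentration in a compact subset of $(0,1)$.
The value of $A$ may change from one formula to the next.

Two continuous transition lines enclose the topological
phase~\cite{TKPS-10,SSN-21,BPV-22,BPV-25}. The Ising$^\times$ line
starts at $K=\infty$, $J\approx0.2217$, and the topological line at
$J=0$, $K\approx 0.7614$. They are exchanged by the
duality~\cite{Wegner-71,BDI-75}
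\begin{equation}
  e^{-2J'}=\tanh K,\qquad e^{-2K'}=\tanh J,
  \label{dual}
\end{equation}
under which $V^{-1}\ln Z$ changes by an analytic function of the
couplings that does not depend on $L$.

In Ref.~\cite{BV-26b} the stability of the two lines is attributed to
the irrelevance of the plaquette term on the first one, and of the
link term on the second. We now show that the fluctuations of the two
terms always diverge in the same way. The tools are two inequalities
that are needed again in Sec.~\ref{rsite}, so we allow link-dependent
couplings $J_\ell\ge0$.

Let $O$ and $O'$ be products of link variables. We recall that for
nonnegative couplings $\langle O\rangle\ge0$ and $\langle
O;O'\rangle\ge0$~\cite{Griffiths-67,KS-68}. These Griffiths
inequalities follow from an observation of Ginibre~\cite{Ginibre-70}.
Take two copies $\sigma,\tilde\sigma$ and define
$O^\pm=\{O(\sigma)\pm O(\tilde\sigma)\}/2$. Call a function {\em
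  positive} if it is a series with nonnegative coefficients in
quantities of this form. Then every positive function has a
nonnegative sum over $\sigma$ and $\tilde\sigma$. Another standard
consequence is that reversing the signs of some couplings of a
ferromagnet cannot increase $|\langle O\rangle|$.\footnote{If the terms
$O_a$ have couplings $g_a$ in one copy and $\tilde g_a=\pm g_a$ in the
other, the joint weight $\exp\sum_a\{(g_a+\tilde g_a)O_a^++(g_a-\tilde
g_a)O_a^-\}$ is positive. Thus both $O^+$ and $O^-$ have nonnegative
averages.}

The first inequality states that, when one link coupling is raised
from $j$ to $j'$,
\begin{equation}
  e^{-2(j'-j)}\langle O;O'\rangle_j\le\langle O;O'\rangle_{j'}
  \le\frac{\tanh j'}{\tanh j}\langle O;O'\rangle_j .
  \label{raise}
\end{equation}
The lower bound includes $j=0$. The upper one holds for $j>0$ and
includes $j'=\infty$, which freezes the link at $+1$.

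To prove it, note that $Z^2\langle O;O'\rangle$ is the sum of
$2\,O^-O'^{-}$ times the two-copy weight. The link contributes the
factor $\exp(2j\sigma_\ell^+)$ to this weight, so $Z^2\langle
O;O'\rangle$ is nondecreasing in $j$. Since $Z$ grows at most by a
factor $e^{j'-j}$, the lower bound follows. For the upper bound we
normalize the link weight as $1+t\sigma_\ell$, with $t=\tanh j$. The
two-copy factor becomes
\begin{equation}
  \Omega_t=(1-t^2)(\sigma_\ell^-)^2+(1+t^2)(\sigma_\ell^+)^2
  +2t\sigma_\ell^+ ,
\end{equation}
which is positive also for frozen links. For $0<t\le t'\le1$ the
combination $(t'/t)\Omega_t-\Omega_{t'}$ is positive, because $1/t-t$
and $1/t+t$ decrease on $(0,1]$. Thus $Z^2\langle O;O'\rangle$ grows
at most by a factor $t'/t$. In this normalization $Z$ is nondecreasing
in $t$, by the first Griffiths inequality, and Eq.~(\ref{raise}) is
proved.

The second inequality states that, if the four links of $p$ have
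coupling $J>0$,
\begin{equation}
  \langle\Pi_p;O\rangle\le2\coth^3\!J\,
  \sum_{\ell\in p}\langle\sigma_\ell;O\rangle .
  \label{plaqlink}
\end{equation}
Indeed, let $\langle O\rangle_\eta$ be the average conditioned on the
values $\eta$ of these links, and $\langle O\rangle_+$ that with all
four equal to $+1$. The two conditioned systems differ only in the
signs of some couplings, hence $\psi(\eta)=\langle O\rangle_+-\langle
O\rangle_\eta\ge0$. It follows that
\begin{equation}
  \langle\Pi_p;O\rangle=
  \bigl\langle(\langle\Pi_p\rangle-\Pi_p)\,\psi\bigr\rangle
  \le2\bigl(\langle O\rangle_+-\langle O\rangle\bigr).
\end{equation}
We now freeze the four links one at a time. Freezing $\ell$ increases
the average of $O$ by
$\langle\sigma_\ell;O\rangle/(1+\langle\sigma_\ell\rangle)
\le\langle\sigma_\ell;O\rangle$, evaluated with at most three links
already frozen. By Eq.~(\ref{raise}), each of these multiplies the
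covariance at most by $\coth J$. This proves Eq.~(\ref{plaqlink}).

Let $\chi_{JJ}$, $\chi_{JK}$ and $\chi_{KK}$ be the second derivatives
of $V^{-1}\ln Z$ in the pure model. Each link belongs to four
plaquettes, so summing Eq.~(\ref{plaqlink}) gives
$\chi_{KK}\le\kappa\chi_{JK}\le\kappa^2\chi_{JJ}$, with
$\kappa=8\coth^3J$. Duality exchanges $\chi_{JJ}$ and $\chi_{KK}$, up
to nonzero factors and bounded additive terms. Therefore
\begin{equation}
  A^{-1}(1+\chi_{JJ})\le1+\chi_{KK}\le A\,(1+\chi_{JJ}).
  \label{equal}
\end{equation}
Wherever one of the two partial specific heats diverges, the other
diverges with the same power of $L$. Only their amplitudes can be very
different.

\section{The ${\mathbb Z}_2$ gauge Higgs model with quenched disorder}
\label{withdis}

The random-plaquette model of Ref.~\cite{BV-26b} has Hamiltonian
\begin{equation}
  H=-J\sum_\ell\sigma_\ell-K\sum_pw_p\Pi_p ,
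  \label{Hrp}
\end{equation}
where the independent signs $w_p$ are negative with probability $q$.
We denote the probability of a configuration by $P(w)$. The
site-diluted model has Hamiltonian
\begin{equation}
  H=-J\sum_\ell\rho_\ell\,\sigma_\ell-K\sum_p\Pi_p,\qquad
  \rho_\ell=\prod_{{\bm x}\in\ell}\rho_{\bm x},
  \label{Hrs}
\end{equation}
where the independent variables $\rho_{\bm x}=0,1$ vanish with
probability $q_s$. We always take $0<q,q_s<1$, and reserve square
brackets for disorder averages.

Although the link term of Eq.~(\ref{Hrp}) does not contain $w$, it is
exposed to the disorder. Reversing $w_p$ on the four plaquettes that
contain a link $\ell$, and changing variable
$\sigma_\ell\to-\sigma_\ell$, has the sole effect of replacing $J$
with $-J$ on that link.

To exploit this fact, let the index $a$ run over all $6V$ links and
plaquettes, and write $-H=\sum_ag_aO_a$, with
\begin{equation}
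  g_\ell=J,\quad O_\ell=\sigma_\ell,\qquad g_p=K,\quad O_p=w_p\Pi_p .
\end{equation}
Let $T_p$ reverse $w_p$, and let $T_\ell$ reverse the four signs
around $\ell$. These maps are commuting involutions. For arbitrary
values of the couplings, $T_a$ acts on the partition function as the
replacement $g_a\to-g_a$. Since $O_a=\pm1$, we obtain
\begin{equation}
  R_a\equiv\frac{Z(T_aw)}{Z(w)}
  =\cosh2\beta g_a-\langle O_a\rangle\sinh2\beta g_a .
  \label{Ra}
\end{equation}
In particular $|\ln R_a|\le2\beta g_a$. Thus every local energy, of
either type, is determined by the response of the free energy to a
local change of the disorder.

We write $\nabla_af(w)=f(T_aw)-f(w)$. For $a\ne b$ and $\beta=1$ we
have $Z(T_aT_bw)/Z(w)=\langle e^{-2g_aO_a}e^{-2g_bO_b}\rangle$, and
hence
\begin{equation}
  \nabla_bR_a=\frac{\sinh2g_a\,\sinh2g_b}{R_b}\,
  \langle O_a;O_b\rangle .
  \label{Rab}
\end{equation}

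\section{Energy cumulants and their finite-size scaling}
\label{fss}

As in Ref.~\cite{BV-26b}, we consider the cumulants
$B_k=V^{-1}[\partial_\beta^k\ln Z]$. We only need $k=2,3$, for which
$B_k=[m_k]/V$, with $m_k$ the thermal central moment of $-H$ in a
given sample.

At a continuous transition $B_k\approx L^{k/\nu-3}{\cal B}_k(X)+b_k$,
where $b_k$ is a regular background and $X=(J-J_c)L^{1/\nu}$ at fixed
$K$, or $X=(K-K_c)L^{1/\nu}$ at fixed $J$. For $\nu<2/3$ the
background is negligible. Accordingly, by {\em FSS with $\nu<2/3$} we
mean that
\begin{equation}
  \lim_{L\to\infty}L^{3-k/\nu}B_k={\cal B}_k(X),\qquad k=2,3,
  \label{scal}
\end{equation}
uniformly on bounded intervals of $X$, with scaling functions that
describe a specific-heat peak:
\begin{equation}
  {\cal B}_2\not\equiv0,\quad
  \lim_{|X|\to\infty}{\cal B}_2(X)=0,\quad
  \sup_X{\cal B}_3(X)>0 .
  \label{peak}
\end{equation}
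The second condition expresses the matching with the infinite-volume
singularity, which requires ${\cal B}_2\sim|X|^{-\alpha}$. The third
says that the specific heat increases with $\beta$ on the
high-temperature side of the peak. The Ising scaling functions have
all three properties.

We shall use the following variant of the basic estimate of
Ref.~\cite{CCFS-86}. If $f$ is a function of the disorder with $0\le
f\le M$, then
\begin{equation}
  \bigl|\partial_q[f]\bigr|\le A\bigl(\lambda\,[f]+MV^{-3}\bigr),
  \quad\lambda\equiv(V\ln V)^{1/2},
  \label{dq}
\end{equation}
and the same holds for $q_s$. To see this, let $n$ be the number of
disorder variables ($3V$ or $V$) and $N$ the number of impurities.
Differentiating the product distribution gives
\begin{equation}
  q(1-q)\,\partial_q[f]=[(N-nq)f].
\end{equation}
By Hoeffding's inequality~\cite{Hoeffding-63}, $|N-nq|>\tau$ has
probability at most $2e^{-2\tau^2/n}$. For $\tau=(2n\ln n)^{1/2}$ the
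right-hand side is therefore at most $\tau[f]+2Mn^{-3}$ in absolute
value, which proves Eq.~(\ref{dq}). Its leading term involves only the
mean of $f$, so no assumption on rare samples will be needed when we
apply it.

\section{Critical behavior in the presence of random-plaquette disorder}
\label{rplaq}

For the model (\ref{Hrp}) we introduce the root-mean-square energy
correlation $G_{ab}$, the associated sum $S$, and the sample-to-sample
standard deviation $\Delta$ of the specific heat:
\begin{eqnarray}
  &&G_{ab}=\bigl[\langle O_a;O_b\rangle^2\bigr]^{1/2},\qquad
  S=1+\frac1V\sum_{a,b}G_{ab}^2,\nonumber\\
  &&\Delta^2=\bigl[(m_2/V-B_2)^2\bigr].
  \label{defs}
\end{eqnarray}
Our first main result is that, {\em for all $J,K>0$, $0<q<1$ and
  $L\ge3$,}
\begin{equation}
  B_3\le A\left\{1+(VS)^{1/2}\Delta\right\}.
  \label{main1}
\end{equation}

Before proving it, we draw its consequences. Assume FSS with
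$\nu<2/3$, and fix $X$ such that ${\cal B}_3(X)>0$. Then
Eqs.~(\ref{scal}) and (\ref{main1}) give
\begin{equation}
  S\,\frac{\Delta^2}{B_2^2}\ge{\rm const}\times L^{2/\nu-3}
  \label{dich}
\end{equation}
for large $L$, with a positive constant, and the right-hand side
diverges. Therefore {\em $\nu\ge2/3$ at any transition where $S$ and
  $\Delta/B_2$ stay bounded at fixed $X$}. For bounded $S$,
Eq.~(\ref{dich}) reproduces as a lower bound the law
$\Delta^2/B_2^2\sim L^{\alpha/\nu}$, which scaling arguments predict
close to a pure fixed point if the disorder couples to the
energy~\cite{WD-95,AH-96}. Here no such coupling has been assumed.

Suppose now that a transition belongs to the Ising$^\times$ class.
The leading scaling operator contained in a local gauge-invariant
observable is then the Ising energy, of dimension $3-1/\nu_{\cal I}$.
Thus, besides Eqs.~(\ref{scal}) and (\ref{peak}) with $\nu=\nu_{\cal
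  I}$, membership of this class means that at fixed $X$
\begin{equation}
  G_{ab}\le{\rm const}\times(1+r_{ab})^{-(6-2/\nu_{\cal I})},
  \label{decay}
\end{equation}
where $r_{ab}$ is the distance between $a$ and $b$. Since
$6-2/\nu_{\cal I}\approx2.825$, the sum $S$ is bounded. Moreover
$m_2=\sum_{a,b}g_ag_b\langle O_a;O_b\rangle$, so the triangle
inequality gives
\begin{equation}
  \Delta\le\frac{[m_2^2]^{1/2}}{V}\le\frac1V\sum_{a,b}g_ag_bG_{ab}
  =O(L^{2/\nu_{\cal I}-3}).
\end{equation}
By Eq.~(\ref{main1}), $B_3$ grows at most as $L^{2/\nu_{\cal
    I}-3/2}\approx L^{1.675}$, while Eq.~(\ref{scal}) requires
$L^{3/\nu_{\cal I}-3}\approx L^{1.762}$. This is a contradiction.
{\em The model (\ref{Hrp}) has no Ising$^\times$ transition for
  $0<q<1$.}

The proof of Eq.~(\ref{main1}) has three steps. The first converts a
temperature derivative into differences with respect to the disorder.
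Let $\Phi=\ln Z$, and let primes denote $\beta$ derivatives. Solving
Eq.~(\ref{Ra}) for $\langle O_a\rangle$, we find in each sample
\begin{equation}
  \Phi'=\sum_a(u_a-v_aR_a),
  \label{Phi1}
\end{equation}
where $u_a=g_a\coth2\beta g_a$ and $v_a=g_a/\sinh2\beta g_a>0$. Since
$R_a=\exp\nabla_a\Phi$, we have $R_a'=R_ad_a$ and
$R_a''=R_a(d_a^2+\nabla_am_2)$, with $d_a=\nabla_a\Phi'$. Two
derivatives of Eq.~(\ref{Phi1}) give
\begin{eqnarray}
  m_3&=&\sum_a\left\{u_a''-R_a(v_a''+2v_a'd_a+v_ad_a^2)\right\}
  \nonumber\\
  &&-\sum_av_aR_a\nabla_am_2 .
\end{eqnarray}
Now $v_ad_a^2+2v_a'd_a\ge-v_a'^2/v_a$ and $0<R_a\le e^{2g_a}$. Each
term in braces is therefore bounded above by a constant, and
\begin{equation}
  m_3\le AV-\sum_av_aR_a\nabla_am_2 .
  \label{step1}
\end{equation}

The second step is a summation by parts in the disorder. Define
\begin{equation}
  \pi_a=\frac{P(T_aw)}{P(w)},\quad
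  \zeta_a=\frac{\pi_a}{R_a}-R_a,\quad Q=\sum_av_a\zeta_a .
\end{equation}
The ratio $\pi_a$ depends only on the signs reversed by $T_a$. There
are at most four of these, so $\pi_a$ and $\zeta_a$ are bounded. Using
$R_a(T_aw)=1/R_a(w)$ and changing variable $w\to T_aw$, we get
$[R_a\nabla_af]=[\zeta_af]$ for every function $f$. The choice $f=1$
shows that $[Q]=0$. Averaging Eq.~(\ref{step1}) and applying the
Schwarz inequality, we obtain
\begin{equation}
  B_3\le A-\bigl[Q\,(m_2/V-B_2)\bigr]\le A+[Q^2]^{1/2}\Delta .
  \label{step2}
\end{equation}

The third step is the estimate of $[Q^2]$, by means of an analogue of
the Skorohod isometry for binary variables, see, e.g.,
Ref.~\cite{Privault-08}. Call $a$ and $b$ separated if $T_a$ and $T_b$
reverse disjoint sets of signs. In this case $\pi_a$ is invariant
under $T_b$, and $\pi_b$ under $T_a$. The definitions also give
$\zeta_a(T_aw)=-\zeta_a(w)/\pi_a(w)$. For the four configurations
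$w^{ij}=T_a^iT_b^jw$, with $i,j=0,1$, we thus have
\begin{eqnarray}
  P(w^{ij})&=&P(w)\,\pi_a^i\,\pi_b^j,\nonumber\\
  \zeta_a(w^{ij})&=&(-\pi_a)^{-i}\,\zeta_a(T_b^jw),\\
  \zeta_b(w^{ij})&=&(-\pi_b)^{-j}\,\zeta_b(T_a^iw),\nonumber
\end{eqnarray}
where $\pi_a$ and $\pi_b$ are evaluated at $w$. They cancel in the
product of the three lines, and the sum over $i$ and $j$ factorizes.
Summing also over $w$, we arrive at
\begin{equation}
  4\,[\zeta_a\zeta_b]=[\nabla_b\zeta_a\,\nabla_a\zeta_b].
\end{equation}
Since $\pi_a$ is unchanged by $T_b$ and $R_a$ is bounded away from
zero, $|\nabla_b\zeta_a|\le A|\nabla_bR_a|$. Equation~(\ref{Rab}) then
implies $|[\zeta_a\zeta_b]|\le AG_{ab}^2$ for separated pairs. For
each $a$ at most $17$ indices $b$ are not separated from it, and each
of them contributes a bounded amount. Hence $[Q^2]\le AVS$. Inserting
this into Eq.~(\ref{step2}) completes the proof of
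Eq.~(\ref{main1}).\footnote{No correlation inequality has been used.
If site dilution is also present, one restricts $a$ to the terms with
nonzero coupling and performs the changes of variable at fixed $\rho$,
with the same result. The proof also applies to the $\pm J$ Ising
model in any dimension, with $T_a$ reversing a single bond.}

A second argument involves only the averaged specific heat, and so
does not rely on Eq.~(\ref{decay}). Fix $K$. {\em If FSS with a given
  $\nu<2/3$ holds for all $q$ in an interval, and $J_c(q)>0$ is
  continuously differentiable, then $J_c$ is constant on that
  interval.} No uniformity in $q$ is assumed.

To prove this, suppose that $dJ_c/dq\ne0$ on a subinterval. By
Egorov's theorem, the subinterval contains a compact set $E$ of
positive measure on which the limit (\ref{scal}) for $k=2$ is uniform
in $q$, for every bounded range of $X$. The limit ${\cal B}_2(X,q)$ is
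then continuous on ${\mathbb R}\times E$. Let $q$ be a Lebesgue
density point of $E$. For any $X$ we can choose $q_L\in E$ such that
\begin{equation}
  (q_L-q)L^{1/\nu}\to X\,(dJ_c/dq)^{-1}.
\end{equation}
At the coupling $J=J_c(q_L)$, the quantity $L^{3-2/\nu}(1+B_2)$ tends
to ${\cal B}_2(0,q)$ if the concentration is $q_L$, and to ${\cal
  B}_2(X,q)$ if it is $q$. On the other hand, Eq.~(\ref{dq}) with
$f=m_2/V$ and $M=9(J+K)^2V$ gives
\begin{equation}
  \bigl|\partial_q\ln(1+B_2)\bigr|\le A\lambda .
\end{equation}
Since $\lambda|q_L-q|\to0$ for $\nu<2/3$, the two limits coincide.
Thus ${\cal B}_2$ does not depend on $X$, in contradiction with
Eq.~(\ref{peak}).

At $K=1$, Ref.~\cite{BV-26b} reports $J_c=0.22266(2)$ for $q=0.010$
and $J_c=0.22337(5)$ for $q=0.015$. These values differ by more than
ten times their combined error. The measured displacement of the line
is therefore itself incompatible with an asymptotic exponent
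$\nu_{\cal I}$ along it.

The same numbers suggest why the simulations look Ising-like. The
following estimate is heuristic. The fraction of negative plaquettes
in a sample fluctuates by $\{q(1-q)/3V\}^{1/2}$. With
$dJ_c/dq\approx0.14$ and $q\approx0.0125$, the resulting shift $\delta
J_c$ of the transition, in units of the FSS window, is
\begin{equation}
  \frac{\delta J_c}{J_c}\,L^{1/\nu_{\cal I}}\approx0.04\,L^{0.087}.
  \label{cross}
\end{equation}
This is about $0.055$ at $L=32$, and it enters the averages only at
second order. It reaches unity at $L\sim10^{16}$, a figure uncertain
by several orders of magnitude. One should therefore expect the
excellent Ising collapse found in Ref.~\cite{BV-26b}.

\section{Critical behavior in the presence of site dilution}
\label{rsite}

We now turn to the model (\ref{Hrs}), for which no information on the
correlations is required. Our second main result is the following.
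{\em Fix $0<q_s<1$ and a compact rectangle of positive couplings. For
  all $L\ge3$ and any two points of the rectangle,}
\begin{eqnarray}
  &&B_2(J_1,K_1)\le A\,B_2(J_2,K_2)\label{main2}\\
  &&{\rm if}\quad|J_1-J_2|,\;|K_1-K_2|\le\epsilon\,(V\ln V)^{-1/2}.
  \nonumber
\end{eqnarray}

If FSS held with $\nu<2/3$, any two fixed values $X_1$ and $X_2$ would
satisfy this condition for large $L$. We would get ${\cal B}_2(X_1)\le
A\,{\cal B}_2(X_2)$, with $A$ independent of $X_1$ and $X_2$. Letting
$X_2\to\infty$ gives ${\cal B}_2\equiv0$, contrary to
Eq.~(\ref{peak}). Hence {\em $\nu\ge2/3$ at every continuous
  transition of the model (\ref{Hrs}) with $J,K>0$ that obeys FSS}.
Along the topological line, the exponent $\nu_{\cal I}$ survives only
at the endpoint $J=0$.

To prove Eq.~(\ref{main2}), define $Y_1=\sum_\ell\rho_\ell\sigma_\ell$
and $Y=Y_1+\sum_p\Pi_p$, and set
\begin{equation}
  y=\frac{[\langle Y\rangle]}{V},\qquad
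  C=\frac{[\langle Y;Y\rangle]}{V},\qquad
  D=-\frac{\partial y}{\partial q_s}.
\end{equation}
All covariances of links and plaquettes are nonnegative. Hence
$\partial_Jy$ and $\partial_Ky$ are nonnegative, their sum is $C$, and
\begin{equation}
  \min(J,K)^2\,C\le B_2\le\max(J,K)^2\,C .
  \label{CB}
\end{equation}
It thus suffices to prove Eq.~(\ref{main2}) for $C$. We also note that
\begin{equation}
  C\ge3\cosh^{-2}(J+4K).
  \label{Clow}
\end{equation}
Indeed, the variance of $\Pi_p$ is at least its mean variance at fixed
values of all links but one of $p$, and the local field on that link
is at most $J+4K$ in absolute value.

The central step is to show that the response to the concentration is
comparable with the specific heat,
\begin{equation}
  A_1C\le D\le A_2C .
  \label{DC}
\end{equation}
We do so by local modifications of the disorder, in the spirit of
Ref.~\cite{AG-91}. We have $D=V^{-1}\sum_{\bm x}[I_{\bm x}]$, where
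$I_{\bm x}$ is the value of $\langle Y\rangle$ for $\rho_{\bm x}=1$
minus its value for $\rho_{\bm x}=0$. Take a sample with $\rho_{\bm
  x}=1$, let $h_{\bm x}=\sum_{\ell\ni{\bm x}}\rho_\ell\sigma_\ell$,
and multiply the couplings of the links at ${\bm x}$ by
$\theta\in[0,1]$. At $\theta=0$ the average of $h_{\bm x}$ vanishes,
because reversing the six links at ${\bm x}$ is then a symmetry.
Therefore
\begin{equation}
  I_{\bm x}=\langle Y\rangle_{\theta=1}
  -\langle Y-h_{\bm x}\rangle_{\theta=0}
  =J\!\int_0^1\!d\theta\,\langle h_{\bm x};Y\rangle_\theta .
\end{equation}
Applying Eq.~(\ref{raise}) to at most six links, and using
$\tanh\theta J\ge\theta\tanh J$, we find
\begin{equation}
  \theta^6\langle h_{\bm x};Y\rangle\le
  \langle h_{\bm x};Y\rangle_\theta\le
  e^{12J}\langle h_{\bm x};Y\rangle .
\end{equation}
Since $I_{\bm x}$ does not depend on $\rho_{\bm x}$, we have
$[\rho_{\bm x}I_{\bm x}]=(1-q_s)[I_{\bm x}]$. Together with
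$\sum_{\bm x}\rho_{\bm x}h_{\bm x}=2Y_1$, this gives
\begin{equation}
  \frac{2J}{7}\,C_1\le(1-q_s)D\le2Je^{12J}C_1,
  \label{DC1}
\end{equation}
where $C_1=[\langle Y_1;Y\rangle]/V\le C$.

It remains to bound the plaquette contribution $C-C_1$, including that
of plaquettes surrounded by vacancies. Given $p$ and $\rho$, let
$\rho^p$ be the sample obtained by occupying the four corners of $p$.
This raises at most $20$ link couplings from $0$ to $J$, and adds the
corresponding links to $Y$, which can only increase the covariance.
Equations~(\ref{raise}) and (\ref{plaqlink}) imply
\begin{eqnarray}
  \langle\Pi_p;Y\rangle_\rho&\le&e^{40J}\langle\Pi_p;Y\rangle_{\rho^p}
  \nonumber\\
  &\le&2e^{40J}\coth^3\!J\sum_{\ell\in p}
  \langle\sigma_\ell;Y\rangle_{\rho^p},
\end{eqnarray}
where $Y$ always refers to the indicated sample. For any $f\ge0$ one
has $[f(\rho^p)]\le(1-q_s)^{-4}[f]$. We apply this to
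$f=\sum_{\ell\in p}\rho_\ell\langle\sigma_\ell;Y\rangle$ and sum over
$p$, obtaining
\begin{equation}
  C-C_1\le8e^{40J}\coth^3\!J\,(1-q_s)^{-4}\,C_1 .
\end{equation}
With Eq.~(\ref{DC1}), this proves Eq.~(\ref{DC}).

Finally, consider the rectangle ${\cal R}$ that has the two points of
Eq.~(\ref{main2}) as opposite corners. Let its sides be at most
$\delta$, let $(J_0,K_0)$ be its corner with the smallest couplings,
and let $C_{\max}$ and $C_{\min}$ be the extrema of $C$ on it. For
$(J,K)\in{\cal R}$ set
\begin{equation}
  f=V^{-1}\bigl(\langle Y\rangle_{J,K}-\langle Y\rangle_{J_0,K_0}\bigr).
\end{equation}
The Griffiths inequalities give $0\le f\le6$ in every sample, and
integrating the gradient of $y$ gives $[f]\le\delta\,C_{\max}$. By
Eq.~(\ref{dq}),
\begin{equation}
  |D(J,K)-D(J_0,K_0)|\le A_3(\lambda\delta\,C_{\max}+V^{-3}).
\end{equation}
We use this at the two points where $C$ is extremal. With
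Eq.~(\ref{DC}) we get
\begin{equation}
  A_1C_{\max}\le A_2C_{\min}+2A_3(\lambda\delta\,C_{\max}+V^{-3}).
\end{equation}
For $\delta=\epsilon/\lambda$, with $\epsilon=A_1/(4A_3)$, the term
proportional to $C_{\max}$ on the right is half of the left-hand side.
By Eq.~(\ref{Clow}), the last term is at most a constant times
$C_{\min}$. Hence $C_{\max}\le AC_{\min}$, and Eq.~(\ref{main2})
follows from Eq.~(\ref{CB}).

The crossover should be extremely slow also in this case, as a
heuristic expansion indicates. For small $J$, summing over the matter
field produces the plaquette couplings $K+J^4\prod_{{\bm x}\in
  p}\rho_{\bm x}$, up to terms of order $J^6$. Thus $K_c$ is lowered
by about $J^4(1-q_s)^4$, and the analogue of Eq.~(\ref{cross}) is at
most of order $J^4L^{0.087}$. Its prefactor is about $10^{-4}$ for
$J=0.1$.

\section{Conclusions}
\label{conclu}

We have proved two finite-size inequalities, Eqs.~(\ref{main1}) and
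(\ref{main2}), for the disordered 3D lattice ${\mathbb Z}_2$ gauge
Higgs model. They hold for all finite positive couplings and all
nontrivial concentrations. The first excludes the Ising$^\times$ class
in the presence of random plaquette signs. The second excludes
$\nu=\nu_{\cal I}$ in the presence of site dilution, in particular on
the topological line with $J>0$. Neither proof refers to the line
being crossed. Thus each type of disorder, acting alone, destabilizes
{\em both} Ising-like lines, and the two exceptions to the Harris
criterion proposed in Ref.~\cite{BV-26b} do not survive in the
large-size limit. As Eq.~(\ref{equal}) shows, the energy term that
appears to be irrelevant on each line is in fact critical there.

Our results constrain the exponent that governs the FSS of averages
over independent disorder, which is the one measured in
Ref.~\cite{BV-26b}; other averaging procedures are discussed in
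Ref.~\cite{PSZ-97}. We have not proved that the transitions exist and
obey FSS, nor determined the classes that replace the Ising ones. For
weak disorder we conjecture $\nu=\nu_{\rm rdi}$ in both cases. On the
Ising$^\times$ line, sparse negative plaquettes should act as a random
local temperature. On the topological line, the effective plaquette
couplings of Sec.~\ref{rsite} are positive, so the leading-order model
is dual to a random-bond Ising ferromagnet.

The asymptotic exponents are probably out of reach of simulations at
the couplings studied so far. The relevance of the disorder may
nevertheless be testable through the relative variance
$\Delta^2/B_2^2$. It would decrease with $L$ for irrelevant disorder,
whereas Eq.~(\ref{dich}) points to a growth as $L^{0.175}$ throughout
the Ising-like transient.

\end{document}
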